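\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[An Elementary Analysis of the MLE in SPDEs With fBM]
{An Elementary Analysis of the Maximum Likelihood Estimator
for Parabolic Equations with Additive Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cialenco, Lototsky, and Posp\'{\i}\v{s}il determined when the drift parameter
of a diagonalizable parabolic equation with additive fractional noise is
consistently estimated by maximum likelihood from a growing number of Fourier
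coefficients. Their argument relies on an explicit Laplace transform, Bessel
functions, and computer algebra. A short proof is given in which these tools
are replaced by the It\^o formula and a scalar differential inequality.
The same proof works for every Hurst parameter $H\in(0,1)$, while the original
one requires $H\geq 1/2$.
\end{abstract}

\keywords{Asymptotic normality, fractional Ornstein-Uhlenbeck process,
parameter estimation, stochastic evolution equations.}
\subjclass[2020]{Primary 60H15; Secondary 60G22, 62F12}

\maketitle

\section{Introduction}

When an unknown parameter enters linearly into the drift of a stochastic
equation, the error of the maximum likelihood estimator (MLE) is typically a
martingale divided by its quadratic variation. The quadratic variation is the
observed Fisher information. Once it is shown to grow at a non-random rate,
consistency and asymptotic normality follow from general properties of
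martingales.

For a stochastic partial differential equation, the information can grow even
though the time interval and the size of the noise stay fixed: it may be enough
to observe more and more spatial Fourier coefficients of the solution.
For space-time white noise, this was discovered by Huebner, Khasminskii, and
Rozovskii \cite{HKR} and developed by Huebner and Rozovskii \cite{HR}.
Cialenco, Lototsky, and Posp\'{\i}\v{s}il \cite{CLP} treated noise that is
fractional in time, with Hurst parameter $H\geq 1/2$.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{CLP}. The model is
\begin{equation}
\label{model}
du(t)+(\mathcal{A}_0+\theta\mathcal{A}_1)u(t)\,dt=\sum_{j\geq1}h_j\,dw_j^H(t),
\quad 0<t\leq T,\quad u(0)=0.
\end{equation}
Here $w_j^H$ are independent fractional Brownian motions with a known Hurst
parameter $H$, and $\{h_j,\ j\geq1\}$ is an orthonormal basis of a Hilbert
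space. The equation is {\em diagonalizable}, that is,
\begin{equation}
\label{diag}
\mathcal{A}_0h_j=\rho_jh_j,\qquad \mathcal{A}_1h_j=\nu_jh_j,
\end{equation}
and not all $\nu_j$ are zero. We denote by $\widehat\theta_N$ the MLE of
$\theta$ computed from the first $N$ Fourier coefficients of $u$; it is
given by \eqref{MLE} below.

\begin{theorem}
\label{th:main}
Let $H\in(0,1)$ and $\mu_j=\rho_j+\theta\nu_j$. Suppose that $\mu_j>0$ for all
$j\geq J$ and that $\sum_j(1+|\mu_j|)^{-\gamma}<\infty$ for some $\gamma>0$.
Then $\widehat\theta_N$ is strongly consistent and asymptotically normal, as
$N\to\infty$, if and only if $\sum_{j\geq J}\nu_j^2/\mu_j=\infty$. In this case
$$
\Bigg(\frac T2\sum_{j=J}^N\frac{\nu_j^2}{\mu_j}\Bigg)^{1/2}
\big(\widehat\theta_N-\theta\big)
$$
converges in distribution to the standard normal law.
\end{theorem}

For $H\geq1/2$ this is \cite[Theorem 1.1]{CLP}, proved there as Theorem 3.1 and
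Corollary 3.2 (we use the numbering of the arXiv version). The factor $T/2$ is
missing from the first of those statements, and the corollary leaves the
variance unspecified. If $|\nu_j|$ and $\mu_j$ grow like $j^{m_1/d}$ and
$j^{2m/d}$, as they do for elliptic operators in dimension $d$, then the series
diverges exactly when $m_1\geq m-(d/2)$, the condition of \cite{HR}.

The difficulty is to find the information carried by one Fourier coefficient
when $\mu_j$ is large. Kleptsyna and Le Breton \cite{KLB} expressed this
information through a linear system of two It\^o equations, and then obtained
its Laplace transform by solving a matrix Riccati equation in terms of Bessel
functions. In \cite{CLP}, that transform is differentiated twice by computer
algebra and the Bessel functions are expanded at infinity. We keep the linear
system and omit all the subsequent steps. In suitable coordinates, with
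$\alpha=H-1/2$ and a standard Brownian motion $W$, the system is
$$
dp=\frac{\alpha}{t}\,q\,dt,\qquad dq=\frac{\alpha}{t}\,p\,dt-\mu q\,dt+dW,
$$
and the information is $\xi=\int_0^Tq^2dt$. The It\^o formula gives
$$
2\mu\xi-T=p^2(T)-q^2(T)+2\int_0^Tq\,dW,
$$
and the inequality $2|\alpha|<1$ is enough to show that the right-hand side is
small. For $H=1/2$ we have $p=0$, and this is the classical identity for the
usual Ornstein-Uhlenbeck (OU) process.

The closest argument known to us is due to Chigansky and Kleptsyna
\cite{CK}, who study a mixed fractional OU process in the large time limit.
They rescale a system of the same kind to a symmetric form and bound the growth
of its solutions, as one step in the analysis of a Riccati equation and a
Laplace transform; see also their survey \cite{CKs}. Liu, Nualart, and Tindel
\cite{LNT} handle the large time limit for $H>1/2$ by ergodic methods, and the
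preprint \cite{Lasso} compares the Fisher information of a fractional OU process
with its Brownian counterpart up to constants depending on $H$. For equation
\eqref{model} with arbitrary $H\in(0,1)$, estimators other than the MLE were
investigated by K\v{r}\'{\i}\v{z} \cite{Kriz} and by K\v{r}\'{\i}\v{z} and
\v{S}nup\'arkov\'a \cite{KS}. As in \cite{KS}, we use the Gaussian structure to
pass from second moments to almost sure convergence.

\section{The Fourier Coefficients and a Linear It\^o System}
\label{sec:modes}

In this section we describe the Fourier coefficients of the solution and
estimate the information contained in one of them. We write
$\|X\|_r=(\E|X|^r)^{1/r}$.

By \eqref{diag}, the solution of \eqref{model} is the series
$\sum_ju_j(t)h_j$, whose coefficients are the independent fractional OU processes
\begin{equation}
\label{OU}
u_j(t)=w_j^H(t)-\mu_j\int_0^tu_j(s)\,ds.
\end{equation}
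Only these processes are observed, so the space in which the series converges
plays no role. The hypotheses on the eigenvalues in Theorem \ref{th:main} are
\begin{equation}
\label{hyp}
\mu_j>0\ \text{ for }j\geq J,\qquad
\sum_{j\geq1}(1+|\mu_j|)^{-\gamma}<\infty.
\end{equation}
The second one is assumed in \cite{CLP} and forces $|\mu_j|\to\infty$. The first
one then holds for every parabolic equation in the sense of \cite{CLP},
because parabolicity bounds the numbers $\mu_j$ from below.

For the rest of the section we fix one coefficient and drop the index $j$. The
process $u$ is centered, Gaussian, continuous, and
$\sup_{t\leq T}\|u(t)\|_2<\infty$. Put $\alpha=H-\frac12$, so that $2|\alpha|<1$,
and
\begin{align*}
&k_H(t,s)=\kappa_H^{-1}s^{-\alpha}(t-s)^{-\alpha}\mathbf{1}_{\{0<s<t\}},
&&\kappa_H=2H\,\Gamma\big(\tfrac32-H\big)\Gamma\big(H+\tfrac12\big),\\
&v_H(t)=\lambda_H^{-1}t^{1-2\alpha},
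&&\lambda_H=\frac{2H\,\Gamma(3-2H)\Gamma(H+\frac12)}{\Gamma(\frac32-H)}.
\end{align*}
We use the following theorem of Norros, Valkeila, and Virtamo \cite{NVV}, on
which the very definition of the MLE rests: {\em for every $H\in(0,1)$, the process
$M(t)=\int_0^tk_H(t,s)\,dw^H(s)$ is a continuous Gaussian martingale in the
filtration of $w^H$, with quadratic variation $v_H$.}
As in \cite{KLB,CLP}, let
\begin{equation}
\label{FZQ}
F(t)=\int_0^tk_H(t,s)u(s)\,ds,\quad
Z(t)=\int_0^tk_H(t,s)\,du(s),\quad
Q=\frac{dF}{dv_H}.
\end{equation}
Then $Z=M-\mu F$. Since $\|M(t)\|_2=Ct^{1/2-\alpha}$ and
$\|F(t)\|_2\leq Ct^{1-2\alpha}$, we have
\begin{equation}
\label{Zbound}
\|Z(t)\|_2\leq Ct^{1/2-\alpha},\qquad 0<t\leq T,
\end{equation}
with a constant that may depend on $\mu$. The derivative of $F$ is
\begin{equation}
\label{Fprime}
F'(t)=Z(t)-\alpha t^{-2\alpha}\int_0^ts^{2\alpha-1}Z(s)\,ds.
\end{equation}
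Up to integration by parts, this is the representation of $Q$ found by
Kleptsyna and Le Breton \cite{KLB}. It reduces to a calculus identity, which is
checked for all $H$ in the appendix, Lemma \ref{lm:A}.

Define $\sigma>0$ by $v_H'(t)=\sigma^2t^{-2\alpha}$, and set
\begin{gather*}
W(t)=\frac1\sigma\int_0^ts^{\alpha}dM(s),\qquad
q(t)=\sigma t^{-\alpha}Q(t)=\frac{t^{\alpha}}{\sigma}F'(t),\\
p(t)=\frac{\alpha}{\sigma}\,t^{-\alpha}\int_0^ts^{2\alpha-1}Z(s)\,ds.
\end{gather*}
Then $W$ is a standard Brownian motion, the processes $p$ and $q$ are adapted,
centered, and Gaussian, and
\begin{equation}
\label{xi}
\int_0^TQ\,dM=\int_0^Tq\,dW,\qquad
\xi:=\int_0^TQ^2dv_H=\int_0^Tq^2dt.
\end{equation}

\begin{lemma}
\label{lm:system}
For every $\mu\in\mathbb{R}$, the function $t^{-1}\E\big(p^2(t)+q^2(t)\big)$ is
bounded on $(0,T]$, and
\begin{equation}
\label{system}
dp=\frac{\alpha}{t}\,q\,dt,\qquad
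dq=\frac{\alpha}{t}\,p\,dt-\mu q\,dt+dW,\qquad p(0)=q(0)=0.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{Fprime} says that $p+q=\sigma^{-1}t^{\alpha}Z$. By \eqref{Zbound},
both $\|p(t)+q(t)\|_2$ and $\|p(t)\|_2$ are at most $C\sqrt t$, which is the
first claim. For $t>0$, the definition of $p$ gives
$$
p'=-\frac{\alpha}{t}\,p+\frac{\alpha}{t}\,(p+q)=\frac{\alpha}{t}\,q,
$$
and $dZ=dM-\mu F'dt$ gives
$$
d(p+q)=\frac{\alpha}{t}\,(p+q)\,dt+dW-\mu q\,dt.
$$
Subtraction yields the equation for $q$. The equations can be integrated from
$t=0$ because, by the first claim, $p(t),q(t)\to0$ in mean square as $t\to0$ and
$\E\int_0^T(|p|+|q|)\,t^{-1}dt<\infty$.
\end{proof}

In particular, $\E\xi<\infty$. Also, $\xi>0$ with probability one, since $q$ has
non-zero quadratic variation. The next estimate replaces the Laplace transform.

\begin{theorem}
\label{th:info}
Let $\mu>0$, $r\geq2$, and $K_H=(1-2|\alpha|)^{-1}$. Then
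\begin{equation}
\label{info}
\E\xi\leq\frac{K_HT}{2\mu},\qquad
\|2\mu\xi-T\|_r\leq C\Bigg(\frac1\mu+\sqrt{\frac T\mu}\Bigg),
\end{equation}
where $C$ depends only on $H$ and $r$.
\end{theorem}

\begin{proof}
By \eqref{system} and the It\^o formula,
\begin{align}
p^2(t)&=2\alpha\int_0^t\frac{p(s)q(s)}{s}\,ds,\label{ito1}\\
q^2(t)&=t+p^2(t)-2\mu\int_0^tq^2ds+2\int_0^tq\,dW.\label{ito2}
\end{align}
Let $x(t)=\E p^2(t)$, $y(t)=\E q^2(t)$, and $K=\sup_{0<t\leq T}(x(t)+y(t))/t$.
The number $K$ is finite by Lemma \ref{lm:system}. Taking expectations in
\eqref{ito1} and \eqref{ito2}, we see that $x$ and $y$ are absolutely continuous,
vanish at zero, and satisfy
\begin{equation}
\label{xy}
|x'|\leq\frac{2|\alpha|\sqrt{xy}}{t}\leq|\alpha|K,\qquad y'+2\mu y=1+x'.
\end{equation}
We draw three conclusions. First, $(x+y)'\leq1+2x'\leq1+2|\alpha|K$, so that
$K\leq1+2|\alpha|K$, that is, $K\leq K_H$. Second, $y'+2\mu y\leq
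1+|\alpha|K_H\leq K_H$, whence
\begin{equation}
\label{ybound}
y(t)\leq\frac{K_H}{2\mu},\qquad 0\leq t\leq T.
\end{equation}
This proves the bound on $\E\xi$. Third, inserting \eqref{ybound} and
$x(t)\leq K_Ht$ into \eqref{xy} gives $|x'|\leq K_H(2\mu t)^{-1/2}$, whence
\begin{equation}
\label{xbound}
x(T)\leq K_H\sqrt{2T/\mu}.
\end{equation}

Now write \eqref{ito2} at $t=T$ as
\begin{equation}
\label{energy}
2\mu\xi-T=p^2(T)-q^2(T)+2\int_0^Tq\,dW.
\end{equation}
A centered Gaussian variable $X$ satisfies $\|X^2\|_r=c_r\E X^2$. Hence the first
two terms on the right have norms $c_rx(T)$ and $c_ry(T)$. For the third, the
Burkholder-Davis-Gundy and Minkowski inequalities give
$$
\Big\|\int_0^Tq\,dW\Big\|_r^2\leq C_r\|\xi\|_{r/2}\leq C_rc_r\int_0^Ty(t)\,dt.
$$
It remains to apply \eqref{ybound} and \eqref{xbound}.
\end{proof}

\section{Consistency and Asymptotic Normality of the Estimator}

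We restore the index $j$ in the notation of Section \ref{sec:modes}. The
estimator studied in \cite{CLP} is
\begin{equation}
\label{MLE}
\widehat\theta_N=-\frac{\sum_{j=1}^N\nu_j\int_0^TQ_j\,\big(dZ_j+\rho_jQ_j\,dv_H\big)}
{\sum_{j=1}^N\nu_j^2\int_0^TQ_j^2\,dv_H},
\end{equation}
where $N$ is so large that one of $\nu_1,\ldots,\nu_N$ is non-zero. It maximizes
the likelihood of $u_1,\ldots,u_N$, by the Girsanov theorem for fractional
Brownian motion; see Kleptsyna, Le Breton, and Roubaud \cite{KLR} and, for all
$H\in(0,1)$, Tudor and Viens \cite{TV}. The proofs below use only formula
\eqref{MLE}. Substituting $dZ_j=dM_j-(\rho_j+\theta\nu_j)Q_j\,dv_H$ and using
\eqref{xi}, we obtain
\begin{equation}
\label{error}
\widehat\theta_N-\theta=-\frac{S_N}{I_N},\qquad
S_N=\sum_{j=1}^N\nu_j\int_0^Tq_j\,dW_j,\qquad
I_N=\sum_{j=1}^N\nu_j^2\xi_j>0.
\end{equation}
Put
$$
\tau_N=\frac T2\sum_{j=J}^N\frac{\nu_j^2}{\mu_j}.
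$$
The following theorem and its corollary together prove Theorem \ref{th:main}.

\begin{theorem}
\label{th:cons}
Let $H\in(0,1)$ and assume \eqref{hyp}. If $\tau_N\to\infty$, then
$\widehat\theta_N\to\theta$ with probability one. If $\tau_N$ is bounded, then
$\widehat\theta_N$ does not converge to $\theta$, even in probability.
\end{theorem}

\begin{proof}
Suppose that $\tau_N\to\infty$. By \eqref{hyp} we have $\mu_j\to\infty$, so
\eqref{info} with $r=2\max(\gamma,1)$ gives
$$
\E\sum_{j\geq J}|2\mu_j\xi_j-T|^r\leq C\sum_{j\geq J}\mu_j^{-r/2}<\infty.
$$
Therefore $2\mu_j\xi_j/T\to1$ with probability one. Apart from its first $J-1$
terms, $I_N$ is the sum of these quantities with the weights $T\nu_j^2/(2\mu_j)$,
and the weights add up to $\tau_N$. By the Toeplitz lemma,
\begin{equation}
\label{ratio}
\lim_{N\to\infty}I_N/\tau_N=1\quad\text{with probability one}.
\end{equation}

Next, run the stochastic integrals in $S_N$ one after another: with $S_0=0$, set
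$$
L\big((j-1)T+t\big)=S_{j-1}+\nu_j\int_0^tq_j\,dW_j,\qquad 0\leq t\leq T,\quad j\geq1.
$$
At time $(j-1)T+t$, take the $\sigma$-algebra generated by
$w_1^H,\ldots,w_{j-1}^H$ on $[0,T]$ and by $w_j^H$ on $[0,t]$. By independence,
$L$ is a continuous martingale in this filtration, with $L(NT)=S_N$ and
$\langle L\rangle(NT)=I_N\to\infty$. By the Dambis-Dubins-Schwarz theorem
\cite[Theorem V.1.6]{RY}, such a martingale equals $B(\langle L\rangle)$ for a
standard Brownian motion $B$. Thus
\begin{equation}
\label{BM}
\widehat\theta_N-\theta=-\frac{B(I_N)}{I_N},
\end{equation}
which tends to zero with probability one, because $B(t)/t\to0$ as $t\to\infty$.

Suppose now that $\tau_N$ is bounded. By the first inequality in \eqref{info},
the limit $I_\infty=\lim_NI_N$ has finite expectation. The terms of $S_N$ are
independent and centered, and $\E S_N^2=\E I_N$. Hence $S_N$ converges, with
probability one and in mean square, to a limit $S_\infty$ with
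$\E S_\infty^2=\E I_\infty>0$. Consequently $\widehat\theta_N-\theta$ converges
with probability one to $-S_\infty/I_\infty$, which is non-zero with positive
probability.
\end{proof}

\begin{corollary}
\label{cor:normal}
Let $H\in(0,1)$, assume \eqref{hyp}, and let $\tau_N\to\infty$. Then
$\sqrt{\tau_N}\,(\widehat\theta_N-\theta)$ converges in distribution to the
standard normal law.
\end{corollary}

\begin{proof}
By Brownian scaling, for $\varepsilon>0$ and $0<\delta<1$,
\begin{multline*}
\PP\big(|B(I_N)-B(\tau_N)|>\varepsilon\sqrt{\tau_N}\big)\\
\leq\PP\big(|I_N/\tau_N-1|>\delta\big)
+\PP\Big(\sup_{|s-1|\leq\delta}|B(s)-B(1)|>\varepsilon\Big).
\end{multline*}
Let $N\to\infty$, using \eqref{ratio}, and then $\delta\to0$. It follows that
$B(I_N)/\sqrt{\tau_N}$ differs from the standard normal variable
$B(\tau_N)/\sqrt{\tau_N}$ by a term that tends to zero in probability. Now apply
\eqref{BM} and \eqref{ratio}.
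\end{proof}

No Lindeberg condition was needed. This is useful because \eqref{hyp} allows
sequences such as $\mu_j=\nu_j=2^j$, for which the last term of $S_N$ carries
about half of the variance.

\begin{remark}
The two limits obtained by computer algebra in \cite[Lemmas A.1 and A.2]{CLP}
were not used above, but both follow from \eqref{energy}. Let $\mu\to\infty$.
The first limit, $\mu\E\xi\to T/2$, is contained in \eqref{info}. For the second,
\eqref{system} and the bound $y(t)\leq K_H\min\big(t,(2\mu)^{-1}\big)$ give
$$
\|p(T)\|_2\leq|\alpha|\int_0^T\frac{\sqrt{y(t)}}{t}\,dt=O\big(\mu^{-1/2}\ln\mu\big).
$$
Hence $p^2(T)-q^2(T)$ is $o(\mu^{-1/2})$ in mean square, and \eqref{energy} yields
$4\mu^3\,\mathrm{Var}(\xi)=4\mu\E\xi+o(1)$, that is,
$\mu^3\,\mathrm{Var}(\xi)\to T/2$.
\end{remark}

Finally, the constant in \eqref{info} does not depend on $T$. For a fixed
$\mu>0$, the same estimate therefore shows that $\xi/T\to1/(2\mu)$ in every
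$L_r(\Omega)$ as $T\to\infty$. This is the large time limit that is derived from
the Laplace transform in \cite{KLB}.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

It remains to verify \eqref{Fprime}. For $H\geq1/2$ the formula is due to
Kleptsyna and Le Breton \cite{KLB}; the direct check below covers all $H$.

\begin{lemma}
\label{lm:A}
For every $H\in(0,1)$ and $\mu\in\mathbb{R}$, with probability one,
\begin{equation}
\label{A0}
F(t)=\int_0^t\Big(Z(\tau)-\alpha\tau^{-2\alpha}\int_0^\tau
s^{2\alpha-1}Z(s)\,ds\Big)d\tau,\qquad 0\leq t\leq T.
\end{equation}
\end{lemma}

\begin{proof}
Let $b(z)=\kappa_H^{-1}z^{-\alpha}(1-z)^{-\alpha}$, so that
$k_H(t,a)=t^{-2\alpha}b(a/t)$ for $0<a<t$. The function $(1-z)b(z)$ vanishes at
$z=1$ and has derivative $-(1-2\alpha+\alpha/z)\,b(z)$. Hence
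\begin{equation}
\label{A1}
(1-2\alpha)\int_z^1b(\eta)\,d\eta+z\,b(z)
=b(z)-\alpha\int_z^1\frac{b(\eta)}{\eta}\,d\eta.
\end{equation}
Define
$$
\Phi(t,a)=\int_a^tk_H(t,s)\,ds=t^{1-2\alpha}\int_{a/t}^1b(\eta)\,d\eta.
$$
For $z=a/t$, the left-hand side of \eqref{A1} is
$t^{2\alpha}\partial_t\Phi(t,a)$, and the substitution $\eta=a/s$ turns the
integral on the right into $\int_a^ts^{2\alpha-1}k_H(s,a)\,ds$. Since
$\Phi(a,a)=0$, it follows that
\begin{equation}
\label{A2}
\Phi(t,a)=\int_a^t\Big(k_H(\tau,a)-\alpha\tau^{-2\alpha}
\int_a^\tau s^{2\alpha-1}k_H(s,a)\,ds\Big)d\tau.
\end{equation}

Integrate \eqref{A2} over $a\in(0,t)$ with respect to $du(a)$ and change the
order of integration. As $u(0)=0$, the left-hand side becomes $F(t)$, and the
right-hand side becomes that of \eqref{A0}. To justify the interchange, note that
the map $\varphi\mapsto\int\varphi\,du\in L_2(\Omega)$ is bounded in the norm
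$\|\varphi\|_{L_1(0,T)}+\|\int\varphi\,dw^H\|_2$. In this norm,
$\mathbf{1}_{(0,s)}$ is bounded and $k_H(s,\cdot)$ is $O(s^{1/2-\alpha})$, so the
integrals of these functions in the definition of $\Phi$ and in \eqref{A2}
converge absolutely. Thus \eqref{A0} holds with probability one for each $t$,
and both of its sides are continuous in $t$.
\end{proof}

\end{document}
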